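\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\matn{M_{n}(\C)}
\def\Imm{\mathrm{Im}}
\def\K{\mathcal{K}}
\def\J{\mathcal{J}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Optimal multi-channel stability in 2D]{Optimal stability for the multi-channel Gel'fand-Calder\'on inverse problem in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constant factors, the modulus of stability of the inverse boundary value problem for $-\Delta\psi+v\psi=0$ on a planar Lipschitz domain, with $v$ matrix-valued. For potentials of class $C^m$, where $m>0$ is arbitrary, an error $\varepsilon$ in the data gives a uniform error $O(|\log\varepsilon|^{-m})$ in the potential. This order is attained by real scalar potentials. The same holds in every $L^q$ norm under Besov bounds, and only the difference of the potentials has to be smooth. Uniqueness and $L^1$ stability are also proved in the Kato class.
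\end{abstract}

\maketitle

\section{Introduction}

We study the multi-channel Schr\"odinger equation
\begin{equation}\label{equa}
-\Delta\psi+v(x)\psi=0\quad\text{on } D\subset\R^2,
\end{equation}
where $D$ is a bounded Lipschitz domain and both $v$ and $\psi$ take values in the algebra $\matn$ of complex $n\times n$ matrices. Suppose that $v\in L^p(D,\matn)$ for some $p>1$ and that
\begin{equation}\label{direig}
\text{$\psi=0$ is the only solution of \eqref{equa} in $H^1_0(D,\matn)$.}
\end{equation}
Then the Dirichlet-to-Neumann operator $\Phi:\psi|_{\partial D}\mapsto\partial_\nu\psi|_{\partial D}$ is defined from $H^{1/2}(\partial D,\matn)$ to $H^{-1/2}(\partial D,\matn)$. The Gel'fand-Calder\'on problem is to recover $v$ from $\Phi$.

For general scalar potentials in the plane, uniqueness goes back to Bukhgeim \cite{B}. It was extended to $L^p$ for $p>2$ in \cite{BIY} and for $p>4/3$ in \cite{BTW}, and recently for all $p>1$ by C\^arstea and Wang \cite{CW} and by Feizmohammadi \cite{F}. Matrix-valued $C^1$ potentials were treated by Novikov and Santacesaria \cite{NS2}.

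Since the work of Alessandrini \cite{A} in dimension $d\geq3$, stability estimates have had the form
\[
\|v_2-v_1\|\leq C\big(\log(3+\|\Phi_2-\Phi_1\|^{-1})\big)^{-\beta},
\]
and the question is how large $\beta$ can be. The first planar estimate for general potentials is in \cite{NS}. For matrix-valued $C^2$ potentials vanishing to first order on $\partial D$, Santacesaria \cite{S1} obtained $\beta=3/4$ in the $L^\infty$ norm, up to a $\log\log$ factor. Without the boundary conditions he obtained every $\beta<1/5$, with a stronger norm on the data. For scalar potentials in $H^m$, $m\in(0,1]\setminus\{1/2\}$, Bl\aa sten, Imanuvilov and Yamamoto \cite{BIY} obtained $\beta=m/2$ in the $L^2$ norm. The exponent $\beta=m-2$ is known in the $L^\infty$ norm for real scalar potentials in $W^{m,1}$, $m>2$, supported in $D$ and of conductivity type \cite{S2}; see \cite{S3} for an analogue at large energy. In the other direction, the examples of Mandache \cite{M} show that for $C^m$ potentials in the plane $\beta\leq m$ in the complex case and $\beta\leq 3m/2$ in the real case. We prove that the best exponent is exactly $m$ in both cases.
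\smallskip

As in \cite{BIY}, we measure the data in a way that does not require \eqref{direig}. Let $A^*$ be the adjoint of a matrix $A$ and $|A|$ its Hilbert-Schmidt norm. Put $\|u\|_*=\|u\|_{H^1(D)}+\|u\|_{L^\infty(D)}$ and
\begin{equation}\label{defeps}
\varepsilon(v_1,v_2)=\sup\Big|\int_D u_2^*\,(v_2-v_1)\,u_1\,dx\Big|,
\end{equation}
where the supremum is over the solutions of $(-\Delta+v_1)u_1=0$ and $(-\Delta+v_2^*)u_2=0$ on $D$ with $\|u_j\|_*\leq1$. This number vanishes if $v_1$ and $v_2$ have the same Cauchy data. If both potentials satisfy \eqref{direig}, then
\begin{equation}\label{epsphi}
\varepsilon(v_1,v_2)\leq C(D,n)\|\Phi_2-\Phi_1\|
\end{equation}
(see Lemma \ref{lemaless}). Throughout the paper, $\|\Phi_2-\Phi_1\|$ may be read either as the norm $H^{1/2}(\partial D)\to H^{-1/2}(\partial D)$ or, when $\partial D$ is $C^2$, as the norm $L^\infty(\partial D)\to L^\infty(\partial D)$ used in \cite{S1}.

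For an integer $r\geq1$ and $1\leq q\leq\infty$, the modulus of smoothness of $w$ is
\[
\omega_r(w,h)_q=\sup_{|y|\leq h}\|\Delta^r_yw\|_{L^q(D_{ry})},\qquad
\Delta_y^rw(x)=\sum_{l=0}^r(-1)^l\binom rl w(x+ly),
\]
where $D_{ry}$ is the set of $x$ such that the segment $[x,x+ry]$ lies in $D$. For $m>0$ we use the Besov norm
\[
\|w\|_{B^m_{q,\infty}}=\|w\|_{L^q(D)}+\sup_{0<h\leq1}h^{-m}\omega_{\lfloor m\rfloor+1}(w,h)_q .
\]
Up to a constant, it is dominated by the norm of $W^{m,q}(D)$ and, for $q=\infty$, by the norm of the H\"older space $C^m(\bar D)$.

\begin{theo}\label{theo1}
Let $D\subset\R^2$ be a bounded Lipschitz domain, $m>0$, $p>1$ and $1\leq q\leq\infty$. Let $v_1,v_2\in L^p(D,\matn)$ satisfy $\|v_j\|_{L^p(D)}\leq N$ for $j=1,2$, and $\|v_2-v_1\|_{B^m_{q,\infty}}\leq N$. Then
\begin{equation}\label{est}
\|v_2-v_1\|_{L^q(D)}\leq C\big(\log(3+\varepsilon(v_1,v_2)^{-1})\big)^{-m},
\end{equation}
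with $C=C(D,N,n,m,p)$. In particular, if $v_1,v_2$ satisfy \eqref{direig} and $\|v_j\|_{C^m(\bar D)}\leq N$, then
\begin{equation}\label{estcm}
\|v_2-v_1\|_{L^\infty(D)}\leq C(D,N,n,m)\big(\log(3+\|\Phi_2-\Phi_1\|^{-1})\big)^{-m}.
\end{equation}
\end{theo}

For $m=2$, estimate \eqref{estcm} replaces the exponents $3/4$ and $1/5$ of \cite{S1} by $2$, with no $\log\log$ factor and no boundary condition. For $q=2$, estimate \eqref{est} doubles the exponent of \cite{BIY} and holds for all $m>0$. Since $W^{m,1}\subset B^{m-2}_{\infty,\infty}$, it also gives the exponent of \cite{S2} without the restriction to conductivity type.

Theorem \ref{theo1} follows from an inequality in which no smoothness is assumed.

\begin{theo}\label{theo2}
Let $D\subset\R^2$ be a bounded Lipschitz domain, $p>1$, and $r\geq1$ an integer. Let $v_1,v_2\in L^p(D,\matn)$ with $\|v_j\|_{L^p(D)}\leq N$. There is $C=C(D,N,n,p,r)$ such that, whenever $1\leq q\leq\infty$ and $v_2-v_1\in L^q(D,\matn)$,
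\begin{equation}\label{estmod}
\|v_2-v_1\|_{L^q(D)}\leq C\,\omega_r(v_2-v_1,h)_q+e^{C/h}\,\varepsilon(v_1,v_2),\qquad 0<h\leq1 .
\end{equation}
\end{theo}

The next result shows that \eqref{est} and \eqref{estcm} are sharp up to the value of $C$, for all $D$, $n$, $m$ and $q$.

\begin{theo}\label{theo3}
Let $D\subset\R^2$ be a bounded Lipschitz domain and $m,N>0$. There is $c>0$ with the following property. For every $\delta\in(0,1]$ there is a real function $v\in C_c^\infty(D)$ with $\|v\|_{C^m(\bar D)}\leq N$ such that $v_1=-vI$ and $v_2=vI$ satisfy \eqref{direig} and
\[
\|\Phi_2-\Phi_1\|\leq\delta,\qquad \|v_2-v_1\|_{L^1(D)}\geq c\big(\log(3+\delta^{-1})\big)^{-m}.
\]
\end{theo}

The proof of Theorem \ref{theo2} uses Bukhgeim's solutions, with the phase $\frac12(\lambda z^2+i\bar kz)$. In \cite{NS,S1,BIY} one lets $\lambda\to\infty$ and applies stationary phase, which resolves the scale $\lambda^{-1/2}$ at the cost $e^{C\lambda}$. Here $\lambda$ is large but fixed, and only $k$ varies. We show that the correction term of the solutions is the Fourier transform in $k$ of a kernel with small $L^1$ norm. The data then give the Fourier transform of $(1+\K)(e^{i\lambda\Imm z^2}(v_2-v_1))$, where $\K$ is a small, smoothing operator. This resolves the scale $h$ at the cost $e^{C/h}$.

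Integration in $k$ amounts to averaging over the critical point of the phase. Such averages were used for uniqueness in \cite{BTW,CW}, with $\lambda\to\infty$, and in \cite{CW} they are combined with absolute bounds for chains of Cauchy kernels. Our kernel is an analogue of the Gel'fand-Levitan transformation kernel, and its construction is similar in spirit to the Wiener-algebra argument of Beceanu and Goldberg \cite{BG}. Theorem \ref{theo3} combines the decay of spherical harmonics, as in \cite{M}, with the Borsuk-Ulam theorem, used as in Pinkus's proof \cite{P} of the Hobby-Rice theorem.

In section \ref{secext} we extend uniqueness, and the case $q=1$ of Theorem \ref{theo2}, to the Kato class, which contains $L\log L$.

\section{Preliminaries}\label{secprel}

We write points of $\R^2$ as complex numbers. The symbol $dz$ denotes area measure and $k\cdot y$ is the real scalar product. Functions on $D$ are extended by zero, $\|\cdot\|_q$ is the norm of $L^q(\C)$, and
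\[
\hat f(k)=\int e^{ik\cdot y}f(y)\,dy .
\]
Fix $R\geq1$ with $\bar D\subset\{|z|<R\}$, and $\chi\in C_c^\infty(\{|z|<2R\})$ with $0\leq\chi\leq1$ and $\chi=1$ on $\{|z|\leq R\}$. Fix also a real even Schwartz function $\varphi$ with $\hat\varphi(k)=1$ for $|k|\leq1$ and $\hat\varphi(k)=0$ for $|k|\geq2$. Let $P_h$ be convolution with $h^{-2}\varphi(\cdot/h)$, and let $c_0=\|\varphi\|_1\geq1$.

We shall often use the inequality
\begin{equation}\label{logint}
\int_{|y|\leq\rho}\frac{dy}{|y|\,|y+c|}\leq C\log\Big(1+\frac{\rho}{|c|}\Big),\qquad \rho>0,\ c\neq0,
\end{equation}
which reduces by scaling to the elementary case $|c|=1$. It suggests the following condition on the potential:
\begin{equation}\label{kato}
\sup_{z\in\C}\int_D\log\Big(1+\frac{\rho}{|z-\zeta|}\Big)|v(\zeta)|\,d\zeta\leq\kappa(\rho)\quad\text{for all }\rho>0,
\end{equation}
where $\kappa$ is a given finite function with $\kappa(\rho)\to0$ as $\rho\to0$. Condition \eqref{kato} implies $\|v\|_1\leq C(D)\kappa(1)$. Since $D$ is bounded, it is enough to prove Theorem \ref{theo2} for $1<p<2$. In that case H\"older's inequality shows that $\|v\|_p\leq N$ implies \eqref{kato} with $\kappa(\rho)=C(p)N\rho^{2-2/p}$.

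For real $\lambda$ put $e_\lambda(z)=e^{i\lambda\Imm z^2}$ and
\begin{equation}\label{defgamma}
\gamma_\lambda(z,\zeta,y)=-\frac{\chi(z)\,\chi(\zeta-y)\,e_\lambda(\zeta)\,e_{-\lambda}(\zeta-y)}{4\pi^2\,(z-\zeta+y)\,\bar y},\qquad z,y\in\C,\ \zeta\in D .
\end{equation}
This function vanishes for $|y|\geq3R$. For $1\leq t<2$, let $X_t$ be the Banach space of Borel functions $F:\C^2\to\matn$ with finite norm $\|F\|_{X_t}=\sup_z\|F(z,\cdot)\|_t$. Define
\begin{align*}
M^{(0)}(z,y)&=\int_Dv(\zeta)\,\gamma_\lambda(z,\zeta,y)\,d\zeta,\\
(SF)(z,\cdot)&=\int_Dv(\zeta)\,\big(\gamma_\lambda(z,\zeta,\cdot)*F(\zeta,\cdot)\big)\,d\zeta ,
\end{align*}
and consider the equation
\begin{equation}\label{eqM}
M=M^{(0)}+SM .
\end{equation}

\begin{lem}\label{lem1}
For every $\theta\in(0,1]$ there is $\lambda_0=\lambda_0(D,n,\kappa,\theta)>0$ such that the following holds for $|\lambda|\geq\lambda_0$ and every $v$ satisfying \eqref{kato}.
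\begin{itemize}
\item[\it i)] Equation \eqref{eqM} has a unique solution $M\in X_1$. It vanishes for $|z|\geq2R$, and $\|M\|_{X_1}\leq\theta$.
\item[\it ii)] For every $k\in\C$ the function
\[
\psi(z,k)=e^{(\lambda z^2+i\bar kz)/2}\Big(I+\int e^{ik\cdot y}M(z,y)\,dy\Big)
\]
solves \eqref{equa}, and $\|\psi(\cdot,k)\|_*\leq C(D,n,\kappa,\lambda)\,e^{R|k|/2}$.
\item[\it iii)] If $\|v\|_p\leq N$ and $1<t<p<2$, then $\|M\|_{X_t}\leq C(D,n,\kappa,N,p,t)$.
\end{itemize}
\end{lem}

Let $v_1,v_2$ satisfy \eqref{kato} and let $\lambda\geq\lambda_0$. Denote by $M_1$ the solution of \eqref{eqM} for the pair $(v_1,\lambda)$, and by $M_2$ the solution for the pair $(v_2^*,-\lambda)$. For $f\in L^1(\C,\matn)$ put
\[
\K f(x)=\int K(z,x)f(z)\,dz,
\]
where $K(z,x)$ is the linear map of $\matn$ given by
\begin{equation}\label{defK}
\begin{split}
K(z,x)A={}&A\,M_1(z,x-z)+M_2(z,x-z)^*A\\
&+\int M_2(z,y)^*A\,M_1(z,x-z-y)\,dy .
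\end{split}
\end{equation}
By Lemma \ref{lem1} i),
\begin{equation}\label{K11}
\|\K f\|_1\leq3\theta\int_{|z|<2R}|f(z)|\,dz .
\end{equation}

\begin{lem}\label{lem2}
Suppose in addition that $\|v_j\|_p\leq N$, $1<p<2$. There are $s\in(2,\infty)$ and $\alpha\in(2/s,1)$, depending only on $p$, and $C=C(D,n,\kappa,N,p,\lambda)$, such that for $f\in L^1\cap L^\infty$ and $h>0$
\begin{align}
\|\K f\|_s&\leq C\|f\|_\infty,\label{Ks}\\
\|\K(1-P_h)f\|_1+\|\K(1-P_h)f\|_s&\leq Ch^\alpha\|f\|_\infty .\label{Ksmooth}
\end{align}
\end{lem}

The last lemma recovers a function on $D$ from the low frequencies of its extension by zero. It takes the place of boundary determination.

\begin{lem}\label{lem3}
There are $c_1\in(0,1]$ and $C_1\geq1$, depending only on $D$ and $r$, with the following property. Let $1\leq q\leq\infty$, $w\in L^q(D,\matn)$, $\lambda\in\R$ and $0<h\leq1$. If $P_{c_1h}(e_\lambda w)=g_1+g_2$, then
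\[
\|w\|_q\leq C_1\big(\omega_r(w,h)_q+|\lambda|h\|w\|_q+\|g_1\|_q+\|g_2\|_\infty\big).
\]
\end{lem}

Lemmata \ref{lem1}--\ref{lem3} are proved in section \ref{seclem}.

\section{Proofs of Theorems \ref{theo1} and \ref{theo2}}\label{secproof}

We first record the weak form of the matrix-valued Alessandrini identity of \cite{S1}. The form
\[
Q_v(u,g)=\int_D(\nabla g^*\cdot\nabla u+g^*vu)\,dx
\]
is bounded on $H^1(D,\matn)$. For a solution $u$ of \eqref{equa}, the normal derivative is defined by $\int_{\partial D}g^*\partial_\nu u=Q_v(u,g)$. The Cauchy data of $v$ are the pairs $(u|_{\partial D},\partial_\nu u)$, where $u$ ranges over the $H^1$ solutions.

\begin{lem}\label{lemaless}
If $v_1$ and $v_2$ have the same Cauchy data, then $\varepsilon(v_1,v_2)=0$. If they satisfy \eqref{direig}, then \eqref{epsphi} holds.
\end{lem}

\begin{proof}
Let $u_1,u_2$ be as in \eqref{defeps}, and let $u$ be a solution of $(-\Delta+v_2)u=0$ with the same trace as $u_1$. The equation for $u_2$ gives $Q_{v_2}(u-u_1,u_2)=0$. Hence
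\[
\int_Du_2^*(v_2-v_1)u_1\,dx=Q_{v_2}(u,u_2)-Q_{v_1}(u_1,u_2)=\int_{\partial D}u_2^*(\partial_\nu u-\partial_\nu u_1).
\]
In the first case $u$ can be chosen with $\partial_\nu u=\partial_\nu u_1$. In the second case $\partial_\nu u-\partial_\nu u_1=(\Phi_2-\Phi_1)u_1$, and the traces of $u_1,u_2$ are bounded both in $H^{1/2}(\partial D)$ and in $L^\infty(\partial D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
Assume $1<p<2$, and write $w=v_2-v_1$ and $\varepsilon=\varepsilon(v_1,v_2)$. With $C_1$ from Lemma \ref{lem3}, we fix once and for all
\[
\theta=\frac1{24\,C_1c_0(1+c_0)},\qquad \lambda=\lambda_0(D,n,\kappa,\theta).
\]
The constants below may depend on $\lambda$, but not on $k$, $h$ or $q$. Put
\[
f=e_\lambda w,\qquad F=f+\K f\in L^1(\C,\matn).
\]

\emph{Step 1: the data control $\hat F$.} Let $\Theta(z)=(\lambda z^2+i\bar kz)/2$, so that $e^{\Theta-\bar\Theta}=e_\lambda(z)e^{ik\cdot z}$. Let $u_1$ be the solution of Lemma \ref{lem1} ii) for $(v_1,\lambda,k)$, and $u_2$ the one for $(v_2^*,-\lambda,-k)$. Thus
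\begin{align*}
u_1(z)&=e^{\Theta(z)}\Big(I+\int e^{ik\cdot y}M_1(z,y)\,dy\Big),\\
u_2(z)^*&=e^{-\overline{\Theta(z)}}\Big(I+\int e^{ik\cdot y}M_2(z,y)^*\,dy\Big).
\end{align*}
By Fubini's theorem and \eqref{defK},
\[
\int_Du_2^*\,w\,u_1\,dz=\hat F(k).
\]
Therefore $|\hat F(k)|\leq Ce^{R|k|}\varepsilon$ for all $k$, and Fourier inversion gives
\begin{equation}\label{PF}
\|P_hF\|_\infty\leq Ch^{-2}e^{2R/h}\varepsilon,\qquad 0<h\leq1 .
\end{equation}

\emph{Step 2: inversion at low frequencies.} By \eqref{K11}, the norm of $P_h\K$ on $L^1$ is at most $3\theta c_0\leq1/2$. So we can define on $L^1$ the operators
\[
A_h=(1+P_h\K)^{-1}P_h,\qquad T_h=A_h\K(1-P_h).
\]
The norm of $A_h$ on $L^1$ is at most $2c_0$, and consequently
\begin{equation}\label{T1}
\|T_hg\|_1\leq6\theta c_0(1+c_0)\|g\|_1=\frac1{4C_1}\|g\|_1 .
\end{equation}
The identity $P_hF=(1+P_h\K)P_hf+P_h\K(1-P_h)f$ yields
\begin{equation}\label{split}
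P_hf=A_hF-T_hf .
\end{equation}

If $g\in L^1$, then $u=A_hg$ satisfies $u=P_h(g-\K u)$. Hence $\hat u$ is supported in $\{|k|\leq2/h\}$ and $u=P_{h/2}u$. In particular $u\in L^1\cap L^\infty$, and
\begin{equation}\label{bern}
\|u\|_\infty\leq Ch^{-2/a}\|u\|_a,\qquad 1\leq a<\infty .
\end{equation}
We also have $A_hF=P_hF-A_h\K P_hF$, as one checks by applying $1+P_h\K$. By \eqref{K11}, $\|\K P_hF\|_1\leq C\|P_hF\|_\infty$. Using \eqref{bern} with $a=1$ and then \eqref{PF}, we get
\begin{equation}\label{AF}
\|A_hF\|_\infty\leq Ch^{-2}\|P_hF\|_\infty\leq Ce^{3R/h}\varepsilon,\qquad 0<h\leq1 .
\end{equation}

\emph{Step 3: $T_h$ is small on every $L^q$.} Let $s,\alpha$ be as in Lemma \ref{lem2}. We claim that, uniformly in $h$,
\begin{equation}\label{As}
\|A_hg\|_s\leq C(\|g\|_1+\|g\|_s).
\end{equation}
Let $u=A_hg$, $0<\tau\leq1$ and $\tau_j=2^{-j}\tau$. Write
\[
u=P_\tau u+\sum_{j\geq0}u^{(j)},\qquad u^{(j)}=(P_{\tau_{j+1}}-P_{\tau_j})u .
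\]
The sum is finite because $\hat u$ has compact support. The Fourier transform of $u^{(j)}$ vanishes for $|k|\leq1/\tau_j$, so $u^{(j)}=(1-P_{2\tau_j})u^{(j)}$. Moreover $\|u^{(j)}\|_\infty\leq C\tau_j^{-2/s}\|u\|_s$ and $\|P_\tau u\|_\infty\leq C\tau^{-2}\|u\|_1$. Since $\alpha>2/s$, Lemma \ref{lem2} gives
\[
\|\K u\|_s\leq C\tau^{-2}\|u\|_1+C\tau^{\alpha-2/s}\|u\|_s .
\]
Choose $\tau$, independently of $h$, so that the last coefficient is at most $1/(2c_0)$. Then \eqref{As} follows from $\|u\|_s\leq c_0\|g\|_s+c_0\|\K u\|_s$ and $\|u\|_1\leq2c_0\|g\|_1$.

Combining \eqref{bern}, \eqref{As} and \eqref{Ksmooth}, we obtain
\[
\|T_hg\|_\infty\leq Ch^{\alpha-2/s}\|g\|_\infty,\qquad g\in L^1\cap L^\infty .
\]
The coefficient is at most $1/(4C_1)$ for $h\leq h_0$, where $h_0\in(0,1]$ depends only on $D,N,n,p,r$. By \eqref{T1} and the Riesz-Thorin theorem,
\begin{equation}\label{Tq}
\|T_hg\|_q\leq\frac1{4C_1}\|g\|_q,\qquad g\in L^1\cap L^q,\quad 1\leq q\leq\infty,\quad h\leq h_0 .
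\end{equation}

\emph{Step 4: conclusion.} Decrease $h_0$ so that $C_1\lambda h_0\leq1/4$, and let $h\leq h_0$. In view of \eqref{split}, we may apply Lemma \ref{lem3} with $g_1=-T_{c_1h}f$ and $g_2=A_{c_1h}F$. By \eqref{AF} and \eqref{Tq},
\[
\|w\|_q\leq C_1\omega_r(w,h)_q+\tfrac12\|w\|_q+Ce^{3R/(c_1h)}\varepsilon .
\]
This proves \eqref{estmod} for $h\leq h_0$. Since $\omega_r(w,h)_q$ is nondecreasing in $h$, the estimate at $h_0$ gives the range $h_0<h\leq1$ with a larger constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1}]
Let $C\geq1$ be the constant of Theorem \ref{theo2} for $r=\lfloor m\rfloor+1$, and $\varepsilon=\varepsilon(v_1,v_2)$. Then
\[
\|v_2-v_1\|_q\leq CNh^m+e^{C/h}\varepsilon,\qquad 0<h\leq1 .
\]
If $\varepsilon=0$, let $h\to0$. Otherwise put $\ell=\log(3+\varepsilon^{-1})$. If $\ell\geq2C$, then $\varepsilon<1$, and the choice $h=2C/\ell$ gives $e^{C/h}\varepsilon\leq4e^{-\ell/2}$. This proves \eqref{est} in that case. If $\ell<2C$, then \eqref{est} follows from $\|v_2-v_1\|_q\leq N$. Finally, \eqref{estcm} follows from \eqref{est} with $q=\infty$ and \eqref{epsphi}.
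\end{proof}

\section{Proofs of Lemmata \ref{lem1}, \ref{lem2}, \ref{lem3}}\label{seclem}

\begin{proof}[Proof of Lemma \ref{lem1}]
Take $\beta\in C_c^\infty(\{|y|<1\})$ with $0\leq\beta\leq1$ and $\beta=1$ near $0$. For $0<\rho\leq1$ we split $\gamma_\lambda=\gamma'+\gamma''$, where
\[
\gamma''(z,\zeta,y)=\Big(1-\beta\Big(\frac y\rho\Big)\Big)\Big(1-\beta\Big(\frac{z-\zeta+y}\rho\Big)\Big)\gamma_\lambda(z,\zeta,y).
\]
We split $S=S'+S''$ and $M^{(0)}=M'+M''$ accordingly. On the support of $\gamma'$ we have $|y|\leq\rho$ or $|z-\zeta+y|\leq\rho$. Hence \eqref{logint} gives
\[
\|\gamma'(z,\zeta,\cdot)\|_1\leq C\log\Big(1+\frac{\rho}{|z-\zeta|}\Big).
\]
The same bound, with $3R$ in place of $\rho$, holds for $\gamma_\lambda$ and $\gamma''$. By Young's inequality and \eqref{kato}, the operator norms on every $X_t$ satisfy
\begin{equation}\label{Sbounds}
\|S\|+\|S''\|\leq C\kappa(3R),\qquad \|S'\|\leq C\kappa(\rho),
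\end{equation}
and likewise $\|M'\|_{X_1}\leq C\kappa(\rho)$. These constants do not depend on $\lambda$ or $\rho$.

The remaining part has the form
\[
\gamma''(z,\zeta,y)=a(z,\zeta,y)\,e_\lambda(\zeta)\,e_{-\lambda}(\zeta-y).
\]
Here $a$ does not depend on $\lambda$ and is supported in $|y|\leq3R$. Each of its $y$-derivatives is bounded by a constant $C_\rho$, uniformly in $z$ and $\zeta$. The Fourier transform of $e_{-\lambda}(y)=e^{-2i\lambda y_1y_2}$ is a function of constant modulus $\pi/|\lambda|$, and the Fourier transform of $a(z,\zeta,\cdot)$ is bounded in $L^1$ by $C_\rho$. So the Fourier transform of $\gamma''(z,\zeta,\cdot)$ is bounded by $C_\rho/|\lambda|$ everywhere. Since $\|\gamma''(\zeta,\zeta',\cdot)\|_2\leq C_\rho$, Plancherel's theorem gives
\[
\|\gamma''(z,\zeta,\cdot)*\gamma''(\zeta,\zeta',\cdot)\|_2\leq C_\rho/|\lambda| .
\]
This convolution is supported in $|y|\leq6R$, so its $L^1$ norm obeys the same bound. Therefore $\|(S'')^2\|\leq C_\rho\|v\|_1^2/|\lambda|$ on every $X_t$. From $S^2=(S'')^2+S''S'+S'S$ and \eqref{Sbounds} we conclude that
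\begin{equation}\label{S2}
\|S^2\|\leq C\kappa(3R)\kappa(\rho)+C_\rho\kappa(1)^2/|\lambda| .
\end{equation}

Next we estimate $M''$. We have $e_\lambda(\zeta)e_{-\lambda}(\zeta-y)=e_{-\lambda}(y)e^{2i\lambda\Imm(\zeta y)}$. Expanding the square and integrating by parts once in $y$, we find
\begin{align*}
\|M''(z,\cdot)\|_2^2
&\leq\iint|v(\zeta)||v(\zeta')|\,\Big|\int a(z,\zeta,y)\overline{a(z,\zeta',y)}\,e^{2i\lambda\Imm((\zeta-\zeta')y)}dy\Big|\,d\zeta\,d\zeta'\\
&\leq C_\rho\iint\frac{|v(\zeta)||v(\zeta')|}{1+|\lambda||\zeta-\zeta'|}\,d\zeta\,d\zeta'
\leq C_\rho\,\kappa(1)\,\kappa(1/|\lambda|).
\end{align*}
The last step uses $(1+x)^{-1}\leq\log(1+1/x)$ for $x>0$. As $M''$ is supported in $|y|\leq3R$,
\begin{equation}\label{M0}
\|M^{(0)}\|_{X_1}\leq C\kappa(\rho)+C_\rho\big(\kappa(1)\kappa(1/|\lambda|)\big)^{1/2}.
\end{equation}

Choosing first $\rho$ small and then $\lambda_0$ large, we make the right sides of \eqref{S2} and \eqref{M0} as small as we wish for all $|\lambda|\geq\lambda_0$. Once $\|S^2\|\leq1/2$, the series $\sum_{j\geq0}S^j$ converges on every $X_t$ and inverts $1-S$, with norm at most $2(1+\|S\|)$. This proves i). For iii), scaling gives $\|\gamma_\lambda(z,\zeta,\cdot)\|_t\leq C|z-\zeta|^{2/t-2}$ when $1<t<2$. If $t<p$, the right side is locally in $L^{p/(p-1)}$ as a function of $\zeta$. Hence $\|M^{(0)}\|_{X_t}\leq CN$, and iii) follows.

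To prove ii), put $\mu(z)=I+\int e^{ik\cdot y}M(z,y)\,dy$, $\Theta=(\lambda z^2+i\bar kz)/2$ and $E=e^{\Theta-\bar\Theta}$. The function $\mu$ is bounded by i). Taking the Fourier transform of \eqref{eqM} in $y$ and substituting $\eta=\zeta-y$, we get
\[
\mu(z)=I+\frac{\chi(z)}{4\pi^2}\int\frac{\chi(\eta)\overline{E(\eta)}}{z-\eta}\int_D\frac{E(\zeta)v(\zeta)\mu(\zeta)}{\bar\eta-\bar\zeta}\,d\zeta\,d\eta .
\]
The integrals converge absolutely by \eqref{logint} and \eqref{kato}. Recall that $1/(\pi z)$ and $1/(\pi\bar z)$ are fundamental solutions of $\partial_{\bar z}$ and $\partial_z$. Hence $4\partial_z(E\partial_{\bar z}\mu)=Ev\mu$ on $\{|z|<R\}$, in the sense of distributions. On this disc $\psi=e^\Theta\mu$ therefore satisfies
\[
\Delta\psi=4e^{\bar\Theta}\partial_z(E\partial_{\bar z}\mu)=v\psi,\qquad|\psi|\leq Ce^{R|k|/2}.
\]
Let $U=(2\pi)^{-1}\log|\cdot|*(v\psi)$. By \eqref{kato}, $|U|\leq Ce^{R|k|/2}$ on the disc. By \eqref{logint} and \eqref{kato},
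\[
\int_{|z|<R}|\nabla U|^2dz\leq Ce^{R|k|}\iint\log\Big(1+\frac{2R}{|\zeta-\zeta'|}\Big)|v(\zeta)||v(\zeta')|\,d\zeta\,d\zeta'\leq Ce^{R|k|}.
\]
The difference $\psi-U$ is harmonic on the disc, so its gradient on $\bar D$ is controlled by its supremum. This proves ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2}]
Let $t=(1+p)/2$ and $\J(x)=|x|^{-1}\mathbf 1_{\{|x|\leq7R\}}$. Since $\J\in L^a$ for all $1\leq a<2$, Young's inequality gives an $s\in(2,\infty)$ such that convolution with $\J$ is bounded from $L^t$ to $L^s$. Fix $\alpha\in(2/s,1)$ and put
\[
[G]=\|G\|_1+\sup_{0<|y|\leq1}|y|^{-\alpha}\|G(\cdot+y)-G\|_1 .
\]
We have $\|(1-P_h)G\|_1\leq Ch^\alpha[G]$, and $P_h$ is symmetric. It therefore suffices to prove
\begin{equation}\label{KH}
[K(\cdot,x)]\leq H(x)\ \text{ for a.e. }x,\qquad\text{with }\|H\|_1+\|H\|_s\leq C .
\end{equation}

We need two elementary bounds. If $b\in C^1_c(\{|z|<2R\})$ and $|c|,|c'|\leq5R$ with $c\neq c'$, then
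\begin{equation}\label{elem}
\Big[\frac{b(z)}{\bar z-\bar c}\Big]\leq C\|b\|_{C^1},\qquad
\Big[\frac{b(z)}{(\bar z-\bar c)(\bar z-\bar c')}\Big]\leq\frac{C\|b\|_{C^1}}{|c-c'|^{\alpha}} .
\end{equation}
The first follows from \eqref{logint}, because $|(z+y)^{-1}-z^{-1}|=|y|/(|z||z+y|)$. For the second, consider $G_0(z)=1/(z(z-1))$. We have
\[
\|G_0(\cdot+y)-G_0\|_1\leq
\begin{cases}C|y|\log(2+|y|^{-1}),&|y|\leq1,\\ C\log(2+|y|),&|y|>1.\end{cases}
\]
Indeed, on $|z|\geq4\max(1,|y|)$ we use $|\nabla G_0|\leq C|z|^{-3}$. On the remaining disc we use \eqref{logint}, after a partial fraction decomposition if $|y|\leq1$, and for each term separately if $|y|>1$. In both cases the bound is at most $C|y|^\alpha$. By scaling, $G(z)=1/((z-c)(z-c'))$ satisfies
\[
\|G(\cdot+y)-G\|_1\leq C|y|^\alpha|c-c'|^{-\alpha}.
\]
By \eqref{logint}, the integral of $|G|$ over $\{|z|\leq2R+1\}$ is at most $C|c-c'|^{-\alpha}$. The product rule for differences now gives the second bound in \eqref{elem}.

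Put $V_1=v_1$, $V_2=v_2^*$, $\lambda_1=\lambda$, $\lambda_2=-\lambda$. Define matrix-valued measures on $D\times\C$ by
\[
d\sigma_j(\zeta,Y)=V_j(\zeta)\big(I\,\delta_0(dY)+M_j(\zeta,Y)\,dY\big)\,d\zeta .
\]
Equation \eqref{eqM} then reads
\begin{equation}\label{Msigma}
M_j(z,y)=\int\gamma_{\lambda_j}(z,\zeta,y-Y)\,d\sigma_j(\zeta,Y).
\end{equation}
The image of the total variation $|\sigma_j|$ under the map $(\zeta,Y)\mapsto\xi=\zeta+Y$ has a density bounded by
\[
\varrho_j(\xi)=|V_j(\xi)|+\int_D|V_j(\zeta)|\,|M_j(\zeta,\xi-\zeta)|\,d\zeta .
\]
By Lemma \ref{lem1}, $\|\varrho_j\|_1+\|\varrho_j\|_t\leq C$. Thus $|\sigma_j|$ has mass at most $C$, and
\begin{equation}\label{Jrho}
\|\J*\varrho_j\|_1+\|\J*\varrho_j\|_s\leq C .
\end{equation}
The integrals below converge absolutely for almost every $(z,x)$, by \eqref{logint}, \eqref{kato} and Tonelli's theorem.

\emph{The linear terms of \eqref{defK}.} By \eqref{defgamma},
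\begin{equation}\label{gammaz}
\gamma_{\lambda_j}(z,\zeta,x-z-Y)=\frac{b(z)}{(x-\xi)(\bar z-\bar c)},\qquad c=x-Y,
\end{equation}
where $b(z)=(4\pi^2)^{-1}e_{\lambda_j}(\zeta)\chi(z)\,(\chi e_{-\lambda_j})(z+\xi-x)$. We have $\|b\|_{C^1}\leq C$. Also $b\equiv0$ unless $|x-\xi|\leq4R$, in which case $|c|\leq5R$. By \eqref{elem}, \eqref{Msigma} and Minkowski's inequality,
\begin{equation}\label{lin}
[M_j(\cdot,x-\cdot)]\leq C\int\J(x-\xi)\,d|\sigma_j|\leq C(\J*\varrho_j)(x).
\end{equation}

\emph{The bilinear term of \eqref{defK}.} Insert \eqref{Msigma} for both factors, with variables $(\zeta_j,Y_j)$ and $\xi_j=\zeta_j+Y_j$. By \eqref{defgamma}, and by \eqref{gammaz} with $x-y$ in place of $x$, the scalar function to be integrated against $dy$ and the two measures is
\begin{align*}
&\overline{\gamma_{-\lambda}(z,\zeta_2,y-Y_2)}\;\gamma_\lambda(z,\zeta_1,x-z-y-Y_1)\\
&\qquad=\frac1{(Y_2-y)(x-y-\xi_1)}\cdot\frac{\tilde b(z)}{(\bar z-\bar c)(\bar z-\bar c')} .
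\end{align*}
Here $c=x-y-Y_1$, $c'=\xi_2-y$ and $\|\tilde b\|_{C^1}\leq C$. Moreover $\tilde b\equiv0$ unless $|c'|\leq2R$ and $|x-y-\xi_1|\leq4R$. These conditions imply $|c|\leq5R$ and $|Y_2-y|\leq3R$. Put
\[
a_1=x-Y_2-\xi_1,\qquad a_2=x-Y_1-\xi_2 .
\]
Then $c-c'=a_2$ does not depend on $y$, and $\tilde b\equiv0$ unless $|a_1|,|a_2|\leq7R$. We take the norm $[\,\cdot\,]$ in $z$ by \eqref{elem}, and then integrate in $y$ by \eqref{logint}. The result is at most
\[
C|a_2|^{-\alpha}\log\Big(1+\frac{3R}{|a_1|}\Big)\leq C|a_2|^{-\alpha}|a_1|^{\alpha-1}\leq C\big(\J(a_1)+\J(a_2)\big).
\]
Integrating with respect to $|\sigma_1|\otimes|\sigma_2|$, we see that the bilinear term has norm $[\,\cdot\,]$ at most
\begin{equation}\label{bilin}
C\int(\J*\varrho_1)(x-Y_2)\,d|\sigma_2|+C\int(\J*\varrho_2)(x-Y_1)\,d|\sigma_1| .
\end{equation}
By \eqref{Jrho} and Minkowski's inequality, the right side of \eqref{lin} and the expression \eqref{bilin} are bounded in $L^1$ and in $L^s$ as functions of $x$. This proves \eqref{KH}.
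\end{proof}

\begin{proof}[Proof of Lemma \ref{lem3}]
By the cone property of Lipschitz domains, $D$ is a union of measurable sets $D_1,\dots,D_{i_0}$ for which there are open discs $U_i\subset\{|y|<1\}$ such that
\[
x+\tau y\in D\qquad\text{for }x\in D_i,\ y\in U_i,\ 0\leq\tau\leq r .
\]
Take $\beta_i\in C_c^\infty(U_i)$ with $\beta_i\geq0$ and $\int\beta_i=1$. Put
\[
\varphi_i(y)=\sum_{l=1}^r(-1)^{l+1}\binom rl\,l^{-2}\beta_i(-y/l).
\]
For a function $g$ write $g_{(h)}=h^{-2}g(\cdot/h)$. For $x\in D_i$ we have
\[
w(x)=\int\Delta^r_{hy}w(x)\,\beta_i(y)\,dy+(\varphi_{i,(h)}*w)(x).
\]
The first term has $L^q(D_i)$ norm at most $\omega_r(w,h)_q$. Let $f=e_\lambda w$. Since $|\nabla e_\lambda|\leq2R|\lambda|$ on $\{|z|<R\}$, we have on $D$
\[
|\varphi_{i,(h)}*w|\leq|\varphi_{i,(h)}*f|+2Rr|\lambda|h\,\big(|\varphi_{i,(h)}|*|w|\big).
\]
Choose $c_1\in(0,1]$ so small that $\sum_i\|\varphi_i-P_{c_1}\varphi_i\|_1\leq1/2$. Then
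\[
\varphi_{i,(h)}*f=\varphi_{i,(h)}*(g_1+g_2)+(\varphi_i-P_{c_1}\varphi_i)_{(h)}*f .
\]
Taking norms in $L^q(D_i)$ and summing over $i$, we obtain
\[
\|w\|_q\leq i_0\,\omega_r(w,h)_q+C\big(|\lambda|h\|w\|_q+\|g_1\|_q+\|g_2\|_\infty\big)+\tfrac12\|w\|_q ,
\]
with $C=C(D,r)$. The last term can be absorbed in the left side.
\end{proof}

\section{Proof of Theorem \ref{theo3}}

The Dirichlet-to-Neumann operator of $vI$ acts entry by entry, so we may take $n=1$. We write $\Phi_v$ for the operator of $v$. After a translation, $\{|z|\leq3\rho\}\subset D$ for some $\rho>0$. Let $B_j=\{|z|<j\rho\}$ for $j=1,2$, and let $E_1>0$ be the first eigenvalue of the Dirichlet Laplacian $-\Delta_D$.

Fix an integer $L\geq1$. Divide the square of side $\rho$ centred at $0$, which lies in $B_1$, into $J=9L^2$ equal squares. Fix a nonzero real function $\beta$, smooth and compactly supported in an open square of side $\rho/3$. Let $\beta_i$ be a translate of $\beta(L\,\cdot)$ supported in the $i$-th square. For $a\in[-1,1]^J$ put
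\[
v_a=c_2L^{-m}\sum_{i=1}^Ja_i\beta_i .
\]
We choose $c_2>0$, independently of $L$ and $a$, so that $\|v_a\|_{C^m(\bar D)}\leq N$ and $\|v_a\|_\infty\leq E_1/2$. Then $\pm v_a$ satisfy \eqref{direig}.

Let $Hf$ denote the harmonic extension of $f\in H^{1/2}(\partial D)$. For $v=v_a$, the solution of \eqref{equa} with trace $f$ is $Hf-(-\Delta_D+v)^{-1}vHf$. Green's formula gives
\begin{equation}\label{PhiW}
\int_{\partial D}g\,(\Phi_v-\Phi_0)f=\int_{B_1}Hg\;W_v(Hf)\,dx,\qquad W_v=v-v(-\Delta_D+v)^{-1}v .
\end{equation}
The operator $W_v$ on $L^2(B_1)$ is real, has norm at most $E_1$, and depends continuously on $a$.

Let $\Pi$ be the orthogonal projection of $L^2(B_1)$ onto the harmonic polynomials of degree less than $L$, a space of dimension $2L-1$. Homogeneous harmonic polynomials of different degrees are orthogonal on both discs. Hence, for $u$ harmonic on $D$,
\begin{equation}\label{harm}
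\|(1-\Pi)u\|_{L^2(B_1)}\leq2^{-L}\|u\|_{L^2(B_2)} .
\end{equation}

Let $\ell=(2L-1)^2$. Given a point $t=(t_0,\dots,t_\ell)$ of the unit sphere $S^\ell$, cut $[0,1]$ into consecutive intervals of lengths $t_0^2,\dots,t_\ell^2$. Let $\sigma_t$ be the function equal to $\operatorname{sgn}t_j$ on the $j$-th interval, and let $a_i(t)$ be the mean of $\sigma_t$ on $[(i-1)/J,i/J]$. The map $t\mapsto a(t)\in[-1,1]^J$ is continuous and odd. At most $\ell\leq4L^2$ of the numbers $a_i(t)$ differ from $\pm1$. Thus, for every $t$,
\begin{equation}\label{lower}
\|v_{a(t)}\|_1\geq5c_2\|\beta\|_1L^{-m}.
\end{equation}

The map
\[
t\longmapsto\Pi\,(W_{v_{a(t)}}-W_{-v_{a(t)}})\,\Pi
\]
is continuous and odd. In a real basis it takes values in the real square matrices of order $2L-1$, that is, in $\R^\ell$. By the Borsuk-Ulam theorem it vanishes at some $t\in S^\ell$. For the corresponding potential $v=v_{a(t)}$, formulas \eqref{PhiW} and \eqref{harm} give
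\[
\Big|\int_{\partial D}g\,(\Phi_v-\Phi_{-v})f\Big|\leq4E_1\,2^{-L}\|Hf\|_{L^2(B_2)}\|Hg\|_{L^2(B_2)} .
\]
We have $\|Hf\|_{L^2(B_2)}\leq C\|f\|_{H^{1/2}(\partial D)}$. If $\partial D$ is $C^2$, the Poisson kernel is bounded on $B_2\times\partial D$, and so $\|Hf\|_{L^2(B_2)}\leq C\|f\|_{L^1(\partial D)}$ as well. Therefore $\|\Phi_v-\Phi_{-v}\|\leq C2^{-L}$ in either norm.

Finally, let $L$ be the least positive integer with $C2^{-L}\leq\delta$. Then $L\leq C'\log(3+\delta^{-1})$, and \eqref{lower} gives the required lower bound. \qed

\section{An extension of Theorem \ref{theo2}}\label{secext}

The Kato class consists of the potentials that satisfy \eqref{kato} for some $\kappa$. This is equivalent to the usual definition,
\[
\lim_{\rho\to0}\,\sup_z\int_{|z-\zeta|<\rho}|\log|z-\zeta||\,|v(\zeta)|\,d\zeta=0 .
\]
The class contains $L\log L(D)$, and so is strictly larger than $\bigcup_{p>1}L^p(D)$. For such potentials one has $\int_D|v||u|^2dx\leq C\|u\|^2_{H^1(D)}$ (see \cite{Si}, and use an extension operator for $H^1(D)$). Hence the form $Q_v$ is bounded, and the definition of the Cauchy data and Lemma \ref{lemaless} remain valid.

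\begin{theo}\label{theo4}
Let $D\subset\R^2$ be a bounded Lipschitz domain, and let the matrix-valued potentials $v_1,v_2$ satisfy \eqref{kato}. For every integer $r\geq1$ there is $C=C(D,n,\kappa,r)$ such that
\[
\|v_2-v_1\|_{L^1(D)}\leq C\,\omega_r(v_2-v_1,h)_1+e^{C/h}\varepsilon(v_1,v_2),\qquad0<h\leq1 .
\]
In particular, two matrix-valued potentials in the Kato class with the same Cauchy data coincide almost everywhere.
\end{theo}

\begin{proof}
In the proof of Theorem \ref{theo2}, Steps 1 and 2 use only condition \eqref{kato}, through Lemma \ref{lem1} i) and ii). Step 3 is not needed for $q=1$, because \eqref{Tq} is then \eqref{T1}. Step 4 applies unchanged and gives the estimate. If the Cauchy data agree, then $\varepsilon(v_1,v_2)=0$ by Lemma \ref{lemaless}. Since $\omega_1(w,h)_1\to0$ as $h\to0$ for every $w\in L^1(D,\matn)$, we get $v_1=v_2$.
\end{proof}

Our proof of \eqref{estmod} for $q>1$ relies on Lemma \ref{lem2}, and we do not know whether that estimate holds in the whole Kato class.

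\begin{thebibliography}{99}

\bibitem{A} G. Alessandrini, \emph{Stable determination of conductivity by boundary measurements}, Appl. Anal. \textbf{27} (1988), 153--172.

\bibitem{BG} M. Beceanu, M. Goldberg, \emph{Schr\"odinger dispersive estimates for a scaling-critical class of potentials}, Comm. Math. Phys. \textbf{314} (2012), 471--481.

\bibitem{BIY} E. Bl\aa sten, O. Yu. Imanuvilov, M. Yamamoto, \emph{Stability and uniqueness for a two-dimensional inverse boundary value problem for less regular potentials}, Inverse Probl. Imaging \textbf{9} (2015), 709--723.

\bibitem{BTW} E. Bl\aa sten, L. Tzou, J.-N. Wang, \emph{Uniqueness for the inverse boundary value problem with singular potentials in 2D}, Math. Z. \textbf{295} (2020), 1521--1535.

\bibitem{B} A. L. Bukhgeim, \emph{Recovering a potential from Cauchy data in the two-dimensional case}, J. Inverse Ill-Posed Probl. \textbf{16} (2008), 19--33.

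\bibitem{CW} C. I. C\^arstea, J.-N. Wang, \emph{Uniqueness for the inverse Schr\"odinger problem in the plane with $L^p$ potentials, $p>1$}, arXiv:2609.28046.

\bibitem{F} A. Feizmohammadi, \emph{The planar Calder\'on problem for $L^p$ potentials}, arXiv:2609.28047.

\bibitem{M} N. Mandache, \emph{Exponential instability in an inverse problem for the Schr\"odinger equation}, Inverse Problems \textbf{17} (2001), 1435--1444.

\bibitem{NS} R. G. Novikov, M. Santacesaria, \emph{A global stability estimate for the Gel'fand-Calder\'on inverse problem in two dimensions}, J. Inverse Ill-Posed Probl. \textbf{18} (2010), 765--785.

\bibitem{NS2} R. G. Novikov, M. Santacesaria, \emph{Global uniqueness and reconstruction for the multi-channel Gel'fand-Calder\'on inverse problem in two dimensions}, Bull. Sci. Math. \textbf{135} (2011), 421--434.

\bibitem{P} A. Pinkus, \emph{A simple proof of the Hobby-Rice theorem}, Proc. Amer. Math. Soc. \textbf{60} (1976), 82--84.

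\bibitem{S1} M. Santacesaria, \emph{Global stability for the multi-channel Gel'fand-Calder\'on inverse problem in two dimensions}, Bull. Sci. Math. \textbf{136} (2012), 731--744.

\bibitem{S2} M. Santacesaria, \emph{New global stability estimates for the Calder\'on problem in two dimensions}, J. Inst. Math. Jussieu \textbf{12} (2013), 553--569.

\bibitem{S3} M. Santacesaria, \emph{A H\"older-logarithmic stability estimate for an inverse problem in two dimensions}, J. Inverse Ill-Posed Probl. \textbf{23} (2015), 51--73.

\bibitem{Si} B. Simon, \emph{Schr\"odinger semigroups}, Bull. Amer. Math. Soc. (N.S.) \textbf{7} (1982), 447--526.

\end{thebibliography}

\end{document}
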